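# Anthropic prediction in a large landscape with small random jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anthropic explanation of the cosmological constant needs a prior distribution that is effectively flat. Earlier calculations with the pocket-based measure in very large landscapes found such a prior only for large jumps in vacuum energy. They smeared the energies by hand and kept only selected tunneling chains. We drop both approximations and study the Arkani-Hamed–Dimopoulos–Kachru landscape with small, unequal, random jumps, in the limit of many fields. When gravity is a small correction to downward tunneling, we prove that the prior can be effectively flat even for jumps far below the Planck scale. When too few vacua can be reached from the dominant vacuum by decays alone, the usual law $P_{\rm obs}\propto n_{\rm obs}$ is replaced, over the ensemble of landscapes, by $P_{\rm obs}\propto n_{\rm obs}^{\,m}$. We compute the exponent $m$ and locate the threshold for this behavior.

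## I. INTRODUCTION

In reduced Planck units the measured cosmological constant is $\Lambda_0\sim10^{-120}$. If $\Lambda$ varies across a multiverse, this small value may be a selection effect [1,2]. Observers then measure $\Lambda$ with probability

$$P_{\rm obs}(\Lambda)\propto P(\Lambda)\,n_{\rm obs}(\Lambda), \tag{1}$$

where $P$ is the prior and $n_{\rm obs}$ is the density of observers. As in Ref. [3], we consider $\Lambda>0$ and take

$$n_{\rm obs}(\Lambda)=e^{-(\Lambda/\Lambda_c)^{2/3}},\qquad \Lambda_c\approx6\times10^{-120}. \tag{2}$$

A flat prior gives $P_{\rm obs}\propto n_{\rm obs}$, which agrees with observation.

In a specified landscape [4,5] the prior can be computed, for instance with the pocket-based measure [6]. Small landscapes gave staggered priors, varying by many orders of magnitude between vacua [7]. Olum and Schwartz-Perlov [3] then studied a version of the Arkani-Hamed–Dimopoulos–Kachru (ADK) model with about $10^{500}$ vacua and a single jump size $c$. They recovered the flat-prior prediction for $c\gtrsim0.2$, where the relevant chains climb above the Planck density, and found that it fails for $c\lesssim3\times10^{-3}$. They conjectured that small jumps generally lead to failure. Schwartz-Perlov [8] allowed a range of jump sizes, again found flatness for large jumps, and argued that the prior may not be smooth for small ones. Both papers spread out degenerate energies by hand and truncate the sum over chains.

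Bousso and Yang [9] proposed an entropy criterion for the cosmological constant problem to be solved. They found by simulation that decay cascades from high vacua can satisfy it in a local measure, and argued that the pocket-based measure would not. Ref. [10] gives a heuristic counting condition for flatness, and Ref. [11] finds a smooth prior in a volume-weighted measure.

Here we treat unequal small jumps, using the true vacuum energies and the exact dominant eigenvector. We work in the regime appropriate to field theories well below the Planck scale, where downward tunneling is close to its flat-space form. Call a vacuum a *descendant* if it can be reached from the dominant vacuum by downward jumps alone. We find the following.

- If descendants are too few, one vacuum holds nearly all observers. Over the ensemble of landscapes $P_{\rm obs}\propto n_{\rm obs}^{\,m}$, with an explicit $m\propto c$.
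- Beyond a sharp threshold in the number of descendants, upward jumps play no role.
- In an explicit range of parameters the prior is effectively flat in almost every individual landscape. For 1600 fields with equal tunneling exponents, the condition evaluates to $c\lesssim10^{-20}$.

Several of our tools are borrowed. The link between the ADK model and number partitioning is from Refs. [12]. Poisson statistics of closely spaced subset sums, and their proof by moments and linear independence, come from work on the local random energy model [13–15]. Our variance estimate is of the kind used for Bernoulli convolutions [16]. What is new is their application to the weights produced by eternal inflation.

Section II sets up the abundances. Section III defines the model, counts its vacua and estimates their probabilities. Section IV states and proves the result, and Section V discusses it. The appendix contains two probability estimates.

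## II. BUBBLE ABUNDANCES

Vacua with $\Lambda\le0$ are terminal, and the others are recyclable. Let $\Gamma_{jk}$ be the nucleation rate of vacuum $j$ per unit four-volume of vacuum $k$. The rate per e-fold is

$$\kappa_{jk}=\frac{4\pi}{3}H_k^{-4}\Gamma_{jk}=\frac{12\pi\Gamma_{jk}}{\Lambda_k^2}. \tag{3}$$

For $0<\Lambda_j<\Lambda_k$, upward and downward rates are related by [17]

$$\Gamma_{kj}=\Gamma_{jk}\,e^{-[S(\Lambda_j)-S(\Lambda_k)]},\qquad S(\Lambda)=24\pi^2/\Lambda. \tag{4}$$

We call the quantity in brackets the *cost* of the upward jump.

Let $s$ be the positive eigenvector of the rate matrix on recyclable vacua, with eigenvalue $-q\le0$. The abundances are $p_\alpha=\sum_k\kappa_{\alpha k}s_k$ [6]. As in Ref. [3], we omit a factor $H_k^q$ because $q$ is exponentially small. Define

$$\psi_j=\frac{12\pi s_j}{\Lambda_j^2},\qquad d_j=\sum_k\Gamma_{kj}-\frac{q\Lambda_j^2}{12\pi}.$$

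The eigenvalue equation becomes $d_j\psi_j=\sum_k\Gamma_{jk}\psi_k=p_j$, so $d_j\ge0$. Choose a reference vacuum $*$, set $\psi_*=1$, and iterate:

$$p_\alpha=\sum \Gamma_{\alpha j_n}\,\frac{\Gamma_{j_nj_{n-1}}}{d_{j_n}}\cdots\frac{\Gamma_{j_1*}}{d_{j_1}}. \tag{5}$$

The sum covers all chains from $*$ to $\alpha$ whose intermediate vacua are recyclable and differ from $*$. Because $d_j$ contains the true $q$, this expansion is exact whenever it converges. We check convergence below.

## III. RANDOM-JUMP MODEL

### A. Model

There are $J$ directions and $2^J$ vacua. A vacuum is specified by the set $A$ of fields that sit in their upper well, and

$$\Lambda(A)=c(A)-\Lambda_{\rm bare},\qquad c(A)=\sum_{i\in A}c_i. \tag{6}$$

The ratios $c_i/c$ are independent. Their common density is supported on $[a,1]$, with $0<a<1$, and is Lipschitz there. We take $\Lambda_{\rm bare}=c(\lambda J+u)$, where $u$ is uniform on $[0,1]$ and $0<\lambda<\langle c_i\rangle/c$. The landscape is *centered* if $\lambda=\langle c_i\rangle/2c$.

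Transitions change one field at a time. The downward rate in direction $i$ is

$$\Gamma_i(1+\zeta),\qquad \Gamma_i=c_i\,e^{-B_i},\qquad |\zeta|\le J^{-7}. \tag{7}$$

The $B_i$ are any numbers in an interval of fixed length $b$, chosen independently of the $c_i$ and $u$. The correction $\zeta$ may depend arbitrarily on the direction, the parent vacuum and the parameters.

This form follows from dimensional analysis. For a potential $M_i^4v_i(\phi/M_i)$, the flat-space action does not depend on $M_i$, while the prefactor and the jump both scale as $M_i^4$. To estimate $\zeta$, let $\tau$ be the wall tension and $x=3\tau^2/4c_i$. The thin-wall exponent with gravity is [18]

$$\frac{24\pi^2x^2}{c_i}\;\frac{2}{W(W+1-x+2x\Lambda/c_i)},\qquad W^2=(1-x)^2+\frac{4x\Lambda}{c_i}. \tag{8}$$

The first factor is $B_i$ and the second is $1+O(xJ)$. The exponent therefore shifts by $O(B_i^{3/2}c^{1/2}J)$, which is consistent with Eq. (7) for sufficiently small $c$.

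We fix a small $\varepsilon>0$ and let $J\to\infty$ with

$$c\le J^{-4},\qquad L\equiv\ln(c/\Lambda_c)\ge\varepsilon J. \tag{9}$$

"Typically" means with probability tending to one. Constants, including those in $O(\cdot)$ and in the two-sided bound $\Theta(\cdot)$, do not depend on $J$ or $c$. In proofs we measure energies in units of $c$, so that $S=24\pi^2/(c\Lambda)$ and $\Lambda_c=e^{-L}$. We also remove a common factor from the rates, so that $\Gamma_i=\Theta(1)$.

It helps to generate each jump in two stages,

$$c_i=\hat c_i+\delta g_i,\qquad\delta=J^{-20}.$$

The *coarse* jump $\hat c_i$ has the given density, and the $g_i$ are independent standard Gaussians. The density has bounded variation, so this changes the joint law by only $O(J\delta)$ in total variation. Our conclusions therefore carry over to the original model. Except with probability $e^{-{\rm const}\,J^2}$, all $|g_i|\le J$, and then each energy $\Lambda$ is within $J^{-18}$ of its coarse value $\hat\Lambda$.

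### B. The dominant vacuum

Let $R(A)=\sum_{i\in A}\Gamma_i$. By Eq. (3), the slowest decaying vacuum $*$ is the recyclable vacuum that minimizes $R/\Lambda^2$. Put

$$Q=R_*/\Lambda_*^2,\qquad \varphi(A)=R(A)-Q\Lambda(A)^2\ge0.$$

Every recyclable vacuum has $R=\Theta(J)$. Comparison with the highest vacuum, whose energy $\Lambda_{\rm top}$ is typically $\Theta(J)$, gives $\Lambda_*=\Theta(J)$ and $Q=\Theta(1/J)$.

We now show that, typically,

$$\varphi(A)\ge{\rm const}\,J^{-4}\quad\text{for every recyclable }A\ne*. \tag{10}$$

This is clear if $\Lambda(A)\le1$. Otherwise all neighbors of $A$ are recyclable, and adding or removing direction $i$ changes $\varphi$ by

$$\pm\,[\Gamma_i-2Q\Lambda(A)c_i]-Qc_i^2 .$$

Unless $A=\{i:\Gamma_i/c_i<2Q\Lambda(A)\}$, some such move lowers $\varphi$ by at least $Qa^2$. Then $\varphi(A)\ge Qa^2$.

The remaining vacua belong to a nested family of at most $J+1$ threshold sets, and this family does not depend on $u$. For two of them, the difference in $\ln(R/\Lambda^2)$ has $u$-derivative $2/\Lambda-2/\Lambda'$. This has a fixed sign and magnitude at least ${\rm const}/J^2$. So the difference is below $J^{-5}$ with probability $O(J^{-3})$. Summing over pairs proves Eq. (10).

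We apply this argument to the coarse jumps. The $g_i$ change $\varphi$ by far less than $J^{-4}$, so they preserve both the dominant vacuum and the gap.

Let $A_+$ be the set of upper-well fields in $*$, and $A_-$ its complement. The argument also shows that

$$A_+=\{i:\Gamma_i/c_i<2R_*/\Lambda_*\}. \tag{11}$$

If all $B_i$ are equal, then $R\propto\Lambda+\Lambda_{\rm bare}$ and the *highest* vacuum is dominant. If they are evenly spaced over the range $b$, summing a geometric series in Eq. (11) gives $\Lambda_*\le2(1+J/b)$. A wide spread thus lowers the dominant vacuum toward the position assumed in Refs. [3,8]. The argument given there, that $*$ decays only to terminal vacua, does not apply here because of the factor $\Lambda^{-2}$ in Eq. (3).

### C. Distribution of vacua

Each vacuum $\alpha$ is obtained from $*$ by raising a set $U\subset A_-$ and lowering a set $V\subset A_+$. Its *peak* is

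$$T_\alpha=\Lambda_*+c(U),\qquad\text{so that}\qquad\Lambda_\alpha=T_\alpha-c(V).$$

Descendants have $U=\emptyset$. Define the Fermi-gas entropies

$$\sigma_\pm(X)=\inf_\beta\Big[\beta X+\sum_{i\in A_\pm}\ln(1+e^{-\beta c_i})\Big],\qquad \sigma(T)=\sigma_-(T-\Lambda_*)+\sigma_+(T). \tag{12}$$

These functions are concave, and $\sigma_\pm(0)=0$. The function $\sigma(T)$ counts vacua with $\Lambda\approx0$ and peak $T$. We write $\sigma_0=\sigma(\Lambda_*)$ for the entropy of descendants, and $\sigma_{\max}=\max_T\sigma(T)$.

Call the vacua with $|\hat\Lambda|<a/2$ the *shell*. Fix a peak $T_0$, use coarse jumps, and let $\beta_\pm$ be the minimizers in Eq. (12). Let $\mu$ be the distribution that includes each $i\in A_\pm$ in $V$ or $U$ independently, with probability $1/(1+e^{\beta_\pm\hat c_i})$. The coarse sums $\hat c(U)$ and $\hat c(V)$ have means $T_0-\Lambda_*$ and $T_0$. Denote their variances by $v_-$ and $v_+$. With $\beta=\beta_++\beta_-=\sigma'(T_0)$,

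$$\mu(\alpha)=\exp[-\sigma(T_0)-\beta(\hat T_\alpha-T_0)+\beta_+\hat\Lambda_\alpha]. \tag{13}$$

We need two estimates, proved in the appendix. They meet at the intermediate scale $\eta=e^{-J^{1/4}}$.

**Estimate 1.** Fix the coarse data. The energies of any fixed number of vacua with linearly independent indicator vectors have a joint density that is bounded, together with its gradient, by $J^{O(1)}$. If weights $w_\alpha\ge0$ on the shell depend only on the coarse data, with $\sum w_\alpha\le1$, and if $\int F=0$, then

$$\Big\langle\Big[\sum_\alpha w_\alpha F(\Lambda_\alpha)\Big]^2\Big\rangle_g\le J^{O(1)}\Big[\max_\alpha w_\alpha\int F^2+\int|F|\int|\Lambda F|\Big]. \tag{14}$$

**Estimate 2.** Fix $K$. For typical coarse data, the following holds except with probability $e^{-{\rm const}\,J}$ over the $g_i$. Take any set of at least $J/K$ directions, and select each independently with probability $\pi_i$. Suppose the numbers $\pi_i(1-\pi_i)$ are at least $J^{-1/2}/K$ and lie within a factor $K$ of one another. Then the sum $X$ of the selected jumps, with variance $v$, satisfies

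$$\Pr(t<X<t+\eta)=\frac{\eta}{\sqrt{2\pi v}}\Big[e^{-(t-\langle X\rangle)^2/2v}+o(1)\Big], \tag{15}$$

uniformly in $t$, the set and the $\pi_i$.

### D. Probabilities

Every upward jump costs at least

$$\Delta=\frac a2\,\frac{24\pi^2}{c\Lambda_{\rm top}^2}=\Theta\Big(\frac1{cJ^2}\Big)\gg J\ln J .$$

Since $d_*\ge0$, we have $q/12\pi\le Q[1+O(J^{-7})]$. Equation (10) then gives ${\rm const}\,J^{-4}\le d_j\le O(J)$ for $j\ne*$. Apart from costs, each factor in Eq. (5) therefore lies between $J^{-O(1)}$ and $J^{O(1)}$.

We claim that, for every recyclable $\alpha\ne*$,

$$\ln p_\alpha=S(T_\alpha)-S(\Lambda_*)+O(J\ln J). \tag{16}$$

A chain that first raises $U$ and then lowers $V$ gives the lower bound, because its costs telescope.

For the upper bound, consider a chain with $|U|+\nu$ upward jumps. It has at most $J+2\nu$ steps, so there are at most $J^{J+2\nu}$ such chains. When its upward jumps so far add up to $t$, its energy is at most $\min(\Lambda_*+t,\Lambda_{\rm top})$. In total they add up to at least $c(U)+\nu a/2$. Since $|S'|$ is decreasing, the total cost is at least

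$$\int_0^{c(U)+\nu a/2}\big|S'\big(\min(\Lambda_*+t,\Lambda_{\rm top})\big)\big|\,dt\ \ge\ S(\Lambda_*)-S(T_\alpha)+\nu\Delta .$$

The sum over $\nu$ of $J^{O(J+\nu)}e^{-\nu\Delta}$ is $e^{O(J\ln J)}$, which proves Eq. (16). A long chain from any starting point contains proportionally many upward jumps, so the iteration leading to Eq. (5) converges.

The terms with $\nu\ge1$ are smaller by a factor $e^{-\Delta+O(J\ln J)}$. In particular $d_*=p_*$ is this small, so $q/12\pi=Q[1+O(J^{-7})]$ and $d_j=\varphi(j)[1+O(J^{-2})]$. For a recyclable descendant with $|V|=n$, it follows that

$$p_\alpha=[1+o(1)]\,\hat p_\alpha,\qquad \hat p_\alpha=\sum_{\text{orderings of }V}\Gamma_{i_1}\frac{\Gamma_{i_2}}{\varphi_1}\cdots\frac{\Gamma_{i_n}}{\varphi_{n-1}}. \tag{17}$$

Here $\varphi_l$ is the value of $\varphi$ after $l$ decays. To the same accuracy we may, and do, compute $\hat p_\alpha$ from the coarse jumps.

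## IV. DISTRIBUTION FOR THE OBSERVED $\Lambda$

The fraction of observers in vacuum $\alpha$ is proportional to $p_\alpha n_{\rm obs}(\Lambda_\alpha)$. Define

$$L'=\ln(c^{5/2}/\Lambda_c)=L+\tfrac32\ln c .$$

We state the result in Planck units. Each hypothesis is assumed to hold with probability tending to one.

**Theorem.** For the model of Sec. III A:

**(i)** Suppose $\sigma_0+\varepsilon J\le L'\le\sigma_{\max}-\varepsilon J$. Let $T_0$ be the smaller solution of $\sigma(T_0)=L'$, and put

$$m=\frac{T_0^2\,\sigma'(T_0)}{24\pi^2}=\Theta(cJ^2). \tag{18}$$

Typically one vacuum holds all but a vanishing fraction of the observers. Over the ensemble of landscapes, its value of $z=m^{3/2}\Lambda/\Lambda_c$ has limiting density $(4/3\sqrt\pi)\,e^{-z^{2/3}}$. That is,

$$P_{\rm obs}(\Lambda)\propto n_{\rm obs}(\Lambda)^m. \tag{19}$$

**(ii)** Suppose $L'\le\sigma_0-\varepsilon J$. Typically all but a vanishing fraction of the observers live in descendants and measure

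$$c\,e^{-\sigma_0-\varepsilon J}\le\Lambda\le J^2\max\big(\Lambda_c,\ c\,e^{-\sigma_0+\varepsilon J/2}\big). \tag{20}$$

**(iii)** There is a constant $h>0$, independent of $c$, such that if $L\le hJ$ then typically

$$\sup_{\text{intervals }I}\left|P_{\rm obs}(I)-\frac{\int_In_{\rm obs}}{\int_0^\infty n_{\rm obs}}\right|\to0. \tag{21}$$

For a centered landscape with equal $B_i$, any $h<\frac12\ln\frac43\approx0.144$ is allowed, and $h$ can be taken to approach $\ln2$ as $a\to1$.

### A. Few descendants

We prove (i), holding the coarse data fixed and computing $T_0$, $\beta$ and $m$ from them.

**Parameters.** Let $X=T_0-\Lambda_*$. Concavity gives

$$\varepsilon J\le\sigma(T_0)-\sigma_0\le\sigma_-(X)+\sigma_+(X).$$

Since $\sigma_\pm(X)\le\beta'X+Je^{-\beta'a}$ for every $\beta'>0$, this forces $X=\Theta(J)$. Concavity also gives $\beta_-\le\sigma_-(X)/X$, $\beta_+\le\sigma_+(T_0)/T_0$, and $\beta\ge[\sigma_{\max}-\sigma(T_0)]/J\ge\varepsilon$.

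Hence $\beta=\Theta(1)$, $\beta_\pm=O(1)$ and $v_\pm=\Theta(J)$. All selection probabilities in $\mu$ stay away from 0 and 1. These bounds also show that using the true jumps would change $m$ only by a factor $1+o(1)$.

**Reduction to a minimum problem.** Put $\Lambda_m=\Lambda_cm^{-3/2}$, which in units of $c$ is $e^{-\sigma(T_0)}\Theta(J^{-3})$. Define $t_0=O(\ln J)$ by

$$\Lambda_m\,e^{\sigma(T_0)+\beta t_0}=2\pi\beta\sqrt{v_+v_-}.$$

Give each vacuum the coordinates

$$y_\alpha=\beta(\hat T_\alpha-T_0-t_0),\qquad z_\alpha=\Lambda_\alpha/\Lambda_m .$$

We have $mS(T)=\beta T_0^2/T$ and $mJ\ln J\to0$. Equation (16) therefore gives, uniformly in $\alpha$,

$$m\ln[p_\alpha n_{\rm obs}(\Lambda_\alpha)]={\rm const}-\Xi_\alpha+o(1),\qquad \Xi_\alpha=f_\alpha y_\alpha+z_\alpha^{2/3}, \tag{22}$$

where $f_\alpha=T_0^2/[(T_0+t_0)\hat T_\alpha]$. The factor $f_\alpha$ tends to 1 for bounded $y_\alpha$ and is bounded below by a positive constant. It is also $O((1+|y_\alpha|)^2)$, for which $\Lambda_*\ge1/J$ is enough.

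**Poisson statistics.** We show that the points $(y_\alpha,z_\alpha)$ converge to a Poisson process with intensity $e^y\,dy\,dz$.

For a bounded interval $Y$, call the shell vacua with $y_\alpha\in Y$ *candidates*. By Eq. (13), each has $\mu(\alpha)=\Theta(\Lambda_me^{-y_\alpha}/J)$, so there are $O(J/\Lambda_m)$ of them. Apply Eq. (15) to $c(V)$ and then to $c(U)$, and divide by Eq. (13). The number of candidates with $0<\Lambda<\eta$ is then

$$N_\eta(Y)=[1+o(1)]\,\frac{\eta}{\Lambda_m}\int_Ye^y\,dy, \tag{23}$$

except with probability $e^{-{\rm const}\,J}$.

Call an $r$-tuple of vacua *generic* if each of the $2^r$ possible patterns of upper and lower wells occurs in some direction. The indicator vectors of a generic tuple are linearly independent. Their span contains no other nonzero 0–1 vector: patterns with a single 1 force each coefficient to be 0 or 1, and the all-ones pattern allows at most one nonzero coefficient.

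Under independent draws from $\mu$, a tuple is nongeneric with probability $e^{-{\rm const}\,J}$. So there are at most $e^{-{\rm const}\,J}\Lambda_m^{-r}$ nongeneric $r$-tuples of candidates.

Now fix bounded intervals $Y_l$ and $I_l$, for $l=1,\dots,r$. For a generic tuple, Estimate 1 gives

$$\Pr(\text{all }z_{\alpha_l}\in I_l)=\Pr(\text{all }0<\Lambda_{\alpha_l}<\eta)\prod_l\frac{\Lambda_m|I_l|}{\eta}+O\big(J^{O(1)}\eta\Lambda_m^r\big). \tag{24}$$

Sum this over generic tuples of candidates. The error terms total $J^{O(1)}\eta\to0$. In the main term we may add the nongeneric tuples and discard the exceptional event of Eq. (23), at a cost $\eta^{-r}e^{-{\rm const}\,J}\to0$. The sum therefore tends to $\prod_l|I_l|\int_{Y_l}e^ydy$.

For a nongeneric tuple of distinct vacua, choose a basis among its members, say of size $r'$. That basis is itself nongeneric, by the property of spans above. Its span contains at most $2^{r'}$ vectors with 0–1 entries, so it extends to a tuple in boundedly many ways. By Estimate 1, its energies fall in the required windows with probability at most $J^{O(1)}\Lambda_m^{r'}$. Such tuples thus contribute $e^{-{\rm const}\,J}$ in total.

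All factorial moments therefore converge to those of the Poisson process, which proves the convergence.

**The minimum.** The same calculation with $r=1$, bounding the Gaussian in Eq. (15) by 1, controls negative $y$. The expected number of vacua with $-k-1<y\le-k$ and $0<z<Z$ is $O(Ze^{-k})$, for $k\ge0$ and $Z\le J^{O(1)}$. In this range of $y$, a bounded value of $\Xi$ requires $z=O((1+k)^5)$. The sum $\sum_k(1+k)^5e^{-k}$ converges, so large $k$ can be neglected. For $y\ge0$, a bound on $\Xi$ bounds both $y$ and $z$.

The lowest values of $\Xi$ thus converge to those of $\xi=y+z^{2/3}$ in the Poisson process. In the variables $(\xi,z)$ the intensity factorizes:

$$e^y\,dy\,dz=\big(e^\xi d\xi\big)\big(e^{-z^{2/3}}dz\big).$$

So the point with the lowest $\xi$ has $z$ distributed with density proportional to $e^{-z^{2/3}}$. The gap to the next point is almost surely positive. By Eq. (22), all other vacua together have relative weight at most $2^Je^{-[{\rm gap}-o(1)]/m}$. This vanishes because $mJ\to0$, which proves (i).

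**Other rates.** The proof extends to the scaling considered in Ref. [3], where all exponents grow as $1/c$. Suppose only that all downward rates lie within a factor $e^b$ of one another, with

$$cJ^3(b+\ln J)\to0 .$$

As in Ref. [3], single out a dominant vacuum by hand. Choose it from the coarse data, with $\Lambda_*\ge c/J$, and reduce its rates until it decays at most half as fast as any other vacuum. Then each $d_j$ is at least half the total rate $\sum_k\Gamma_{kj}$. The derivation of Eq. (16) goes through with error $O(J(b+\ln J))$, so Eq. (22) and the rest of the proof are unchanged.

For the thin-wall rates (8) at a common $x$, we have $b=O(1+x^2/c)$. Equation (19) therefore holds for these rates when $x^2J^3\to0$.

### B. Many descendants

We prove (ii). Use the distribution $\mu$ on $V$ alone, with $U=\emptyset$ and $T_0=\Lambda_*$. Both $\Lambda_*$ and $c(A_+)-\Lambda_*$ are $\Theta(J)$, so $\beta_+=O(1)$ and $\sigma_0=\Theta(J)$. Each descendant in the shell has $\mu(\alpha)=\Theta(e^{-\sigma_0})$.

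There are thus $O(e^{\sigma_0})$ such descendants. By the density bound in Estimate 1, typically none has $0<\Lambda<e^{-\sigma_0-\varepsilon J}$.

Next put $\ell=e^{-\sigma_0+\varepsilon J/2}$, and apply Eq. (14) with $w=\mu$ and

$$F=\ell^{-1}\mathbf 1_{(0,\ell)}-\eta^{-1}\mathbf 1_{(0,\eta)}.$$

The right side is at most $J^{O(1)}\eta$. By Eq. (15), the $\mu$-weight of $(0,\eta)$ is $\Theta(\eta J^{-1/2})$. So typically some descendant lies in $(0,\ell)$.

Let $E=\max[1,(\ell/\Lambda_c)^{2/3}]$. By Eq. (16), this descendant has $p\,n_{\rm obs}\ge e^{-E-O(J\ln J)}$. The hypothesis gives $E\le\max(1,c^{-1}e^{-\varepsilon J/3})\ll\Delta$.

Non-descendants have total weight at most $e^{-\Delta+O(J\ln J)}$. Vacua above the upper limit in Eq. (20) have total weight at most $e^{-J^{4/3}E+O(J\ln J)}$. Both are negligible, which proves (ii).

### C. Flat prior

We prove (iii) by interpreting $\hat p_\alpha$ as a probability.

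Let the fields in $A_+$ decay at independent exponential times, with the coarse rates $\Gamma_i$. We call this the *free cascade*. At each step, direction $i$ is next with probability $\Gamma_i/R$. Reweight each cascade by the product of $R/\varphi\ge1$ over the recyclable vacua that it visits after $*$, and normalize. Let $w_\alpha$ be the probability that the reweighted cascade visits the shell vacuum $\alpha$.

A cascade meets the shell at most once, so $\sum w_\alpha\le1$. Comparison with Eq. (17) gives

$$w_\alpha=[1+o(1)]\,\hat p_\alpha/\mathcal N,$$

with a common constant $\mathcal N\ge R_*$.

At energies below a small multiple of $J$, we have $R/\varphi=1+O(\Lambda^2/J^2)$. Condition on the history up to the first vacuum below some energy $\Lambda_1$ in this range. The remaining reweighted and free cascades then have probabilities that agree within a factor

$$\exp[O(\Lambda_1^3/J^2)]. \tag{25}$$

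We use this twice.

First take $\Lambda_1=\gamma J$, with $\gamma$ small and fixed. Reaching a given shell vacuum requires a specified set of $k=\Theta(\gamma J)$ further decays. Its free probability is at most $k!\,(C/J)^k\le(C'\gamma)^k$, for constants $C$ and $C'$. For small $\gamma$ this outweighs the factor $e^{O(\gamma^3J)}$. Hence

$$\max_\alpha w_\alpha\le e^{-h_0J} \tag{26}$$

for some $h_0>0$ independent of $c$.

Next take $\Lambda_1=J^{1/2}$, so that the factor (25) tends to 1. Run the free cascade onward until its mean energy is zero. Each of the $\Theta(J)$ remaining fields has then decayed independently with probability $\Theta(J^{-1/2})$. By Eq. (15), the true energy at that time lies in $(0,\eta)$ with probability $\Theta(\eta J^{-1/4})$. Therefore

$$\rho\equiv\frac1\eta\sum_{0<\Lambda_\alpha<\eta}w_\alpha\ \ge\ {\rm const}\,J^{-1/4}. \tag{27}$$

Now let $L\le hJ$ with $h<h_0$. For an interval $I$, fixed in units of $\Lambda_c$, let $P_I=\int_In_{\rm obs}/\int_0^\infty n_{\rm obs}$ and

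$$F=\frac{n_{\rm obs}\mathbf 1_I}{\int_0^\infty n_{\rm obs}}-\frac{P_I}{\eta}\mathbf 1_{(0,\eta)}.$$

Then $\int F=0$, $\int F^2=O(e^L)$, $\int|F|\le2$ and $\int|\Lambda F|=O(\eta)$. The right side of Eq. (14) is at most $J^{O(1)}\eta$. So typically

$$\frac{\sum_{\Lambda_\alpha\in I}w_\alpha n_{\rm obs}(\Lambda_\alpha)}{\int_0^\infty n_{\rm obs}}=P_I\,\rho+O(\eta^{1/3}). \tag{28}$$

Divide this by the same equation for $I=(0,\infty)$, and use Eq. (27). Non-descendants are suppressed by $e^{-\Delta+O(J\ln J)}$, and vacua outside the shell by $n_{\rm obs}$, so neither contributes. Thus $P_{\rm obs}(I)\to P_I$. Monotonicity of the cumulative distribution makes the convergence uniform, which proves Eq. (21).

It remains to evaluate $h_0$ for a centered landscape with equal $B_i$. Here $*$ is the highest vacuum, $\Gamma_i=c_i$, and $\Lambda_{\rm bare}/\Lambda_*\to1$. After $l$ decays totaling $X_l=\Lambda_*-\Lambda_l$,

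$$\varphi_l=X_l\,\frac{\Lambda_{\rm bare}\Lambda_*+(\Lambda_*+\Lambda_{\rm bare})\Lambda_l}{\Lambda_*^2}=X_l\Big(1+\frac{2\Lambda_l}{\Lambda_*}\Big)[1+o(1)].$$

The products $\prod_{l=1}^nc_{i_l}/X_l$ sum to 1 over orderings. Indeed, they are the probabilities of drawing $i_n,i_{n-1},\dots$ without replacement, in proportion to size. Averaging with these probabilities, Eq. (17) becomes

$$\hat p_\alpha=e^{o(J)}\Big\langle\prod_{l<n}\Big(1+\frac{2\Lambda_l}{\Lambda_*}\Big)^{-1}\Big\rangle. \tag{29}$$

Up to factors $e^{o(J)}$, this lies between $3^{-|V|}$ and 1.

Select directions independently with odds $e^{\theta c_i}/3$, choosing $\theta=O(1)$ so that the mean of $c(V)$ is $\Lambda_*$. By Eq. (15), the result lands in the shell with probability $\Theta(J^{-1/2})$. Since $\Lambda_*=\frac12\sum_ic_i+o(J)$,

$$\sum_{\rm shell}3^{-|V|}=e^{o(J)}\prod_i\Big(e^{-\theta c_i/2}+\tfrac13e^{\theta c_i/2}\Big)\ge e^{o(J)}\Big(\frac43\Big)^{J/2}.$$

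Using $\sum w_\alpha\le1$, we obtain Eq. (26) for every $h_0<\frac12\ln\frac43$.

Finally, as $a\to1$, every shell vacuum has $n=\frac J2[1+O(1-a)]$ and $\Lambda_l/\Lambda_*=1-l/n+O(1-a)$. The values (29) then agree within a factor $e^{O((1-a)J)}$. There are $2^Je^{o(J)}$ of them, so we may take $h_0=\ln2-O(1-a)$. This completes the proof.

## V. DISCUSSION

Small jumps do not by themselves spoil the anthropic prediction. The condition $L\le hJ$ in fact becomes easier to meet as $c$ decreases. For $J=1600$ and equal exponents, $(4/3)^{J/2}\approx10^{100}$, so it reads $c\lesssim10^{-20}$, for any jump distribution allowed by the model. This corresponds to field theories below about $10^{13}$ GeV, whereas Ref. [3] needed $c\gtrsim0.2$. For nearly equal jumps the bound is asymptotically optimal, since anthropic vacua run out at $L=J\ln2$.

In this regime the pocket-based measure supplies its own high starting point for a cascade like those of Ref. [9]. It therefore need not suffer from the staggering anticipated there.

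When the prediction fails for lack of descendants, Eq. (19) gives the full distribution, where Ref. [3] gave a bound on the observed value. The Fermi distribution behind Eq. (18) also quantifies the suggestion in Ref. [3] that the supply of small jumps is what matters.

As an illustration, take nearly equal jumps in a centered landscape, with $b$ so large that $\Lambda_*$ is negligible. Writing $T_0=nc$,

$$m=\frac{c\,n^2}{12\pi^2}\ln\Big(\frac J{2n}-1\Big).$$

For $J=1600$ and $c=10^{-30}$, we have $L'\approx102$, $n\approx9$ and $m\approx3c$, so observers see $\Lambda\sim10^{44}\Lambda_c$. The same jumps with equal exponents have $L/J\approx0.13$ and give the standard prediction. The spread of the tunneling exponents thus decides between two very different outcomes.

The theorem is asymptotic in $J$. The numbers above evaluate its leading-order formulas, and we have neither bounded finite-$J$ corrections nor optimized the powers of $J$ in the hypotheses. Between the flat range of (iii) and the threshold $L'=\sigma_0$, we have only the bounds (20). Unequal jumps with $x\sim1$, as in Ref. [8], are not covered. There the branching ratios compete with the upward costs, and Eq. (16) would have to be replaced.

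## APPENDIX: FINE STRUCTURE OF THE SPECTRUM

**Proof of Estimate 1.** Given the coarse data, the energies of $r$ vacua are jointly Gaussian with covariance $\delta^2G$, where $G$ is the Gram matrix of their indicator vectors. If these vectors are independent, $\det G$ is a positive integer. The eigenvalues of $G$ are at most $rJ$, and hence at least $(rJ)^{1-r}$. The density and its gradient are therefore at most $J^{O(1)}$.

Now expand the square in Eq. (14). The diagonal terms give at most $J^{O(1)}\max w_\alpha\int F^2$. Two distinct shell vacua have distinct nonzero indicator vectors, which are independent. Let $f(\Lambda,\Lambda')$ be their joint density. Because $\int F=0$, we may replace it by $f(\Lambda,\Lambda')-f(0,\Lambda')$, whose magnitude is at most $J^{O(1)}|\Lambda|$. This gives the second term.

**Proof of Estimate 2.** The $\hat c_i$ have bounded density. So for each $\theta\ge1$, the probability that $|\sin(\theta c_i/2)|<\gamma$ is $O(\gamma)$. Choose $\gamma$ so that this is below $1/4K$. By Hoeffding's inequality, at most $J/2K$ directions have this property, except with probability $e^{-J/8K^2}$.

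Apply this on a grid of spacing $\gamma/2$ in $[1,\eta^{-3}]$, which has $e^{O(J^{1/4})}$ points. Except with probability $e^{-{\rm const}\,J}$, for every $\theta$ in this range all but $J/2K$ directions have $|\sin(\theta c_i/2)|\ge\gamma/2$. By Markov's inequality, a bound of the same form holds conditionally on typical coarse data.

The characteristic function of $X$ obeys

$$|\chi(\theta)|\le\exp\Big[-2\sum_i\pi_i(1-\pi_i)\sin^2(\theta c_i/2)\Big].$$

This is at most $e^{-{\rm const}\,v\theta^2}$ for $|\theta|\le1$. For $1\le|\theta|\le\eta^{-3}$ it is at most $e^{-{\rm const}\,v}\le e^{-{\rm const}\sqrt J}$. On the scale $\theta\sim v^{-1/2}$, the centered characteristic function tends to a Gaussian, because the summands are bounded and $v\to\infty$.

Add to $X$ an independent Gaussian of width $\eta^2$, which makes frequencies above $\eta^{-3}$ negligible. Fourier inversion shows that the sum has density $(2\pi v)^{-1/2}[e^{-(t-\langle X\rangle)^2/2v}+o(1)]$, uniformly in $t$. The added variable exceeds $\eta^{3/2}$ in magnitude with probability at most $2e^{-1/2\eta}$. Enlarging and shrinking the interval by $\eta^{3/2}$ gives Eq. (15).
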